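# The Weyl–Horn problem for complex symmetric matrices

Claude

*Autonomous unpublished manuscript*

*Keywords: singular values, complex symmetric matrices, involution, moment map, symmetric spaces.*

## Introduction

A complex $n\times n$ matrix $A$ has eigenvalues $\lambda_1,\dots,\lambda_n$, listed by decreasing modulus, and singular values $\mathrm s(A)=(s_1\ge\dots\ge s_n\ge0)$. By theorems of Weyl [We] and Horn [Ho], two such lists come from a matrix if and only if

$$
\boxed{\begin{array}{rcll}
|\lambda_1\cdots\lambda_k|&\le& s_1\cdots s_k&\quad(1\le k<n),\\
|\lambda_1\cdots\lambda_n|&=&s_1\cdots s_n.&
\end{array}}\tag{WH}
$$

Which lists come from a *complex symmetric* matrix $S=S^T$? Separately, neither list is restricted: every matrix is similar to a symmetric one [HJ, §4.4], and diagonal matrices have arbitrary singular values. We show that the two lists can be prescribed together, and the Jordan form with them.

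**Theorem A.** *Every complex square matrix is similar to a complex symmetric matrix with the same singular values.*

**Corollary B.** *A complex symmetric matrix with eigenvalues $\lambda$ and singular values $s$ exists if and only if* (WH) *holds.*

The similarity cannot be taken unitary in general. For $a>b>0$, consider

$$
A=\begin{pmatrix}0&a&0\\0&0&b\\0&0&0\end{pmatrix},\qquad
A'=\begin{pmatrix}0&\sqrt{ab}&a-b\\0&0&\sqrt{ab}\\0&0&0\end{pmatrix}.
$$

For a symmetric matrix $S$, complex conjugation maps $\ker S$ onto $\ker S^*$, and $\|S^*v\|=\|S\bar v\|$. As $\|A^*e_1\|=a$ and $\|Ae_3\|=b$, the matrix $A$ is not unitarily similar to a symmetric one. The matrix $A'$ is similar to $A$ and has the same singular values. It is symmetric about the antidiagonal, so it is unitarily similar to a symmetric matrix.

The Weyl–Horn theorem has several structured versions. Kostant treated semisimple Lie groups [Ko], Li and Mathias real matrices [LM], and Bozkurt, Tam and Yan the skew-symmetric and Hamiltonian matrices [BTY]. These classes contain many triangular or block triangular matrices in suitable bases, whereas a triangular symmetric matrix is diagonal. For symmetric matrices, Thompson related the singular values to the diagonal entries [Th], and Luan and Tam recently recovered his theorem from real symplectic convexity [LT]. To our knowledge, the problem answered by Corollary B had remained open. See [GPP] for a survey of complex symmetric matrices and operators.

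Transposition is an antisymplectic involution of a similarity class. This brings the problem close to the theorem of O'Shea and Sjamaar [OS], which describes the moment image of the fixed locus of such an involution. That theorem does not apply directly, for three reasons. The natural moment map is the Hermitian part, which does not record singular values. It is not proper on a non-diagonalizable class. Finally, the passage from Hermitian parts to singular values uses a logarithm, which singular matrices lack.

Section 1 proves a real convexity statement for quiver representations that keeps track of an open stratum.

Section 2 deduces the additive form of Theorem A, in which singular values are replaced by the eigenvalues of the Hermitian part.

Section 3 constructs a flow from the additive problem to the multiplicative one. It preserves Jordan forms and commutes with transposition.

Section 4 proves Theorem A. A second flow reduces singular matrices to invertible ones.

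Sections 5 and 6 extend Corollary B to compact operators and to all complex symmetric spaces.

Throughout, $\mathrm e(H)$ denotes the decreasing list of eigenvalues of a Hermitian matrix $H$.

## 1. Real points and moment maps of quivers

### 1.1. The moment map

Fix a finite quiver with a marked vertex $0$ and a space $V_v=\mathbb C^{d_v}$ at each vertex. A representation $w$ consists of matrices $w_\alpha:V_{t\alpha}\to V_{h\alpha}$, one for each arrow. It is *real* if these matrices are real. The group $\prod_v\mathrm{GL}(V_v)$ acts by change of basis. Put

$$
m_v(w)=\sum_{h\alpha=v}w_\alpha w_\alpha^*-\sum_{t\alpha=v}w_\alpha^*w_\alpha .
$$

A subrepresentation $L=(L_v)$ is *reducing* if it is also stable under the $w_\alpha^*$. We call $w$ *cyclic* if its only reducing subrepresentation with $L_0=0$ is zero. Equivalently, $V_0$ generates all the $V_v$ under the $w_\alpha$ and $w_\alpha^*$.

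If $L$ is a subrepresentation, with orthogonal projections $p_v$, then

$$
\sum_v\operatorname{tr}\big(p_v\,m_v(w)\big)=\sum_\alpha\|p_{h\alpha}w_\alpha(1-p_{t\alpha})\|^2,\tag{1.1}
$$

where the norm is the Frobenius norm. This number is nonnegative, and it vanishes exactly when $L$ is reducing.

For real numbers $\theta=(\theta_v)$, put $\theta(L)=\sum_v\theta_v\dim L_v$. We write $m(w)=\theta$ when $m_v(w)=\theta_vI$ for all $v$. The next lemma is a real form of King's criterion [Ki]. We include the proof because $\theta$ may be irrational.

**Lemma 1.1.** *Let $w$ be real. Suppose that $\theta(V)=0$ and that $\theta(L)>0$ for every real subrepresentation $L\ne0,V$. Then $m(g\cdot w)=\theta$ for some $g\in\prod_v\mathrm{GL}_{d_v}(\mathbb R)$.*

*Proof.* Consider

$$
F(g)=\sum_\alpha\|(g\cdot w)_\alpha\|^2-\sum_v\theta_v\log\det(g_v^Tg_v).
$$

It is invariant under left multiplication by orthogonal matrices and by a common positive scalar. It is therefore enough to study $F(e^p)$, where $p=(p_v)$ is real symmetric and $\sum_v\operatorname{tr}p_v=0$.

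Let $p\neq0$. The function $t\mapsto F(e^{tp})$ is convex, being a nonnegative combination of exponentials plus the linear term $-2t\sum_v\theta_v\operatorname{tr}p_v$. If some $w_\alpha$ has a nonzero component that raises the eigenvalue of $p$, the function grows exponentially as $t\to+\infty$.

Otherwise, let $c_1<\dots<c_k$ be the eigenvalues of $p$, so that $k\ge2$. The sum $L^j$ of the eigenspaces for $c_1,\dots,c_j$ is a real subrepresentation, and

$$
-\sum_v\theta_v\operatorname{tr}p_v=\sum_{j<k}(c_{j+1}-c_j)\,\theta(L^j)>0.
$$

In both cases $F(e^{tp})\to+\infty$. By convexity on rays and compactness of the unit sphere, $F$ attains its minimum. The vanishing of its differential there reads $m(g\cdot w)=\theta$. ∎

### 1.2. Passage to real points

The following argument rests on the fact that a Zariski open semistable locus meets the real locus. This is how Paradan proves the O'Shea–Sjamaar theorem for Kähler manifolds [Pa, §3.2]. Here we shrink the open set so that cyclicity survives the passage to the limit.

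**Proposition 1.2.** *Let $\mathcal Y$ be a closed irreducible variety of representations, stable under $\prod_v\mathrm{GL}(V_v)$, whose real points are Zariski dense. If $\mathcal Y$ contains a cyclic representation with $m=\theta$, then it contains a real cyclic representation with $m=\theta$.*

*Proof.* Let $w\in\mathcal Y$ be cyclic with $m(w)=\theta$. Then $\theta(V)=0$. Let $\mathcal U$ be the set of representations such that:

1. every subrepresentation $L$ has $\theta(L)\ge0$;
2. there is no pair of subrepresentations $L\subsetneq L'$ with $\theta(L)=\theta(L')=0$ and $L_0=L'_0$.

Having a subrepresentation, or a nested pair of them, of given dimensions is a closed condition, because flag varieties are projective. So $\mathcal U$ is Zariski open.

By (1.1), $w$ satisfies condition 1. A pair as in condition 2 would consist of reducing subrepresentations of $w$, and $L'\cap L^\perp$ would contradict cyclicity. Hence $w\in\mathcal U$, and $\mathcal U\cap\mathcal Y$ contains a real point $w'$.

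Choose a maximal chain of real subrepresentations of $w'$ on which $\theta$ vanishes. Its successive quotients $R^1,\dots,R^l$ satisfy the hypothesis of Lemma 1.1. They are nonzero at the vertex $0$, by condition 2. In adapted real bases, $\bigoplus R^j$ is a limit of points in the orbit of $w'$, so it lies in $\mathcal Y$. By Lemma 1.1, we may choose these bases so that $m(R^j)=\theta$ for all $j$.

The reducing subrepresentation of $R^j$ generated by $R^j_0$ is real and nonzero. By (1.1), $\theta$ vanishes on it, so it is all of $R^j$. Thus $\bigoplus R^j$ is cyclic. ∎

## 2. The additive problem

**Theorem 2.1.** *Every complex square matrix $X$ is similar to a symmetric matrix $X'$ with $\mathrm e(X'+X'^*)=\mathrm e(X+X^*)$.*

For diagonalizable $X$ this follows from [OS]. If "similar" is weakened to "with the same eigenvalues", it follows from the Helton–Vinnikov theorem, as applied by Helton and Spitkovsky [HS]. The rest of this section proves the general case. We may assume that $X$ is not scalar.

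### 2.1. A model of the similarity class

We use the quiver of Kraft and Procesi [KP], in the form given by Crawley-Boevey for arbitrary eigenvalues [CB].

Let $\mathcal O$ be the similarity class of $X$, and $(t-\xi_1)\cdots(t-\xi_q)$ its minimal polynomial. Put $n_0=n$ and

$$
n_j=\operatorname{rank}\,(X-\xi_1)\cdots(X-\xi_j).
$$

These ranks determine the Jordan form. Indeed, $n_{j-1}-n_j$ counts the blocks for $\xi_j$ of size at least $\#\{k\le j:\xi_k=\xi_j\}$.

Let $V_j=\mathbb C^{n_j}$ for $0\le j<q$. A representation $z$ consists of maps

$$
a_j:V_j\to V_{j-1},\qquad b_j:V_{j-1}\to V_j\qquad(1\le j<q).
$$

With the convention $a_q=b_q=0$, consider for $1\le j<q$ the equations

$$
b_ja_j-a_{j+1}b_{j+1}=(\xi_{j+1}-\xi_j)I,\tag{2.1}
$$

$$
a_j^*a_j-b_jb_j^*=a_{j+1}a_{j+1}^*-b_{j+1}^*b_{j+1}.\tag{2.2}
$$

Equation (2.2) says that $m_j(z)=0$. Let $\mathcal Z$ be the set of cyclic solutions of (2.1) and (2.2), and put $X(z)=\xi_1I+a_1b_1$. The involution $\tau(a,b)=(b^T,a^T)$ preserves $\mathcal Z$, and $X(\tau z)=X(z)^T$.

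**Lemma 2.2.** *We have $X(\mathcal Z)=\mathcal O$. The set $\mathcal Z$ is connected and contains a fixed point of $\tau$.*

*Proof.* By induction on $j$, equation (2.1) gives

$$
(X(z)-\xi_{j+1})\,a_1\cdots a_j=a_1\cdots a_{j+1}b_{j+1},\tag{2.3}
$$

and hence $(X(z)-\xi_1)\cdots(X(z)-\xi_j)=a_1\cdots a_jb_j\cdots b_1$ for $j\le q$. So a solution of (2.1) has $X(z)\in\mathcal O$ if and only if all the $a_j$ are injective and all the $b_j$ are surjective. Call $\widetilde{\mathcal O}$ the set of these solutions.

For $z\in\widetilde{\mathcal O}$, the map $a_1\cdots a_j$ identifies $V_j$ with the image of $(X(z)-\xi_1)\cdots(X(z)-\xi_j)$. Then $a_j$ is an inclusion and $b_j$ is the restriction of $X(z)-\xi_j$. This description produces a solution over every point of $\mathcal O$. It also shows that the solutions of (2.1) over that point form one free orbit of $\prod_{j\ge1}\mathrm{GL}(V_j)$, which is therefore closed. In particular $\widetilde{\mathcal O}$ is connected.

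Points of $\widetilde{\mathcal O}$ are cyclic, since the $a_j$ are injective. Conversely, let $z\in\mathcal Z$. By (2.3), the spaces $L_0=0$ and $L_j=\ker(a_1\cdots a_j)$ form a subrepresentation. It is reducing by (1.1) and (2.2), so it is zero. Thus the $a_j$ are injective. The same argument for $\tau z$ shows that the $b_j$ are surjective. Hence $\mathcal Z$ is the set of solutions of (2.2) in $\widetilde{\mathcal O}$.

By the Kempf–Ness theorem [KN], a closed orbit meets the zero set of the moment map in exactly one orbit of the maximal compact subgroup, here $\mathbf K=\prod_{j\ge1}\mathrm U(V_j)$. So $X(\mathcal Z)=\mathcal O$, and the fibres of $\mathcal Z\to\mathcal O$ are free $\mathbf K$-orbits.

For $z\in\widetilde{\mathcal O}$, there is then a unique Hermitian tuple $p=(p_j)_{j\ge1}$ with $e^p\cdot z\in\mathcal Z$. The action is free, so the minimum of the norm on each orbit is nondegenerate transversally to $\mathbf K$. By the implicit function theorem, $p$ depends continuously on $z$. Thus $\mathcal Z$ is a retract of $\widetilde{\mathcal O}$, and it is connected.

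Finally, choose $z\in\mathcal Z$ with $X(z)$ symmetric, which is possible by [HJ, §4.4]. Then $\tau z=h\cdot z$ with $h\in\mathbf K$. Since $\tau(h\cdot z)=\bar h\cdot\tau z$ and the action is free, $\bar hh=1$, that is, $h^T=h$. Let $u$ be a unitary square root of $h$ that is a polynomial in $h$. Then $\bar u=u^{-1}$, and $\tau(u\cdot z)=u^{-1}h\cdot z=u\cdot z$. ∎

### 2.2. Change of complex structure

The equations above define a hyperkähler quotient [KS]. Chen and Nadler used a hyperkähler rotation to turn transposition into complex conjugation, for matrices with real eigenvalues [CN]. We use the same device for arbitrary eigenvalues. Put

$$
x_j=\tfrac1{\sqrt2}(a_j+b_j^*),\qquad y_j=\tfrac i{\sqrt2}(a_j^*-b_j).
$$

Then $(x,y)$ is a representation of the same quiver, with the same reducing subrepresentations, and $\tau(x,y)=(\bar x,\bar y)$. Omitting the index, we have $a=(x+iy^*)/\sqrt2$ and $b=(x^*+iy)/\sqrt2$. Therefore

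$$
\begin{aligned}
2ab&=xx^*-y^*y+i(xy+y^*x^*),& aa^*-b^*b&=-i(xy-y^*x^*),\\
2ba&=x^*x-yy^*+i(yx+x^*y^*),& a^*a-bb^*&=-i(yx-x^*y^*).
\end{aligned}
$$

So the system (2.1), (2.2) is equivalent to the following one, for $1\le j<q$:

$$
y_jx_j-x_{j+1}y_{j+1}=\operatorname{Im}(\xi_{j+1}-\xi_j)\,I,\tag{2.4}
$$

$$
m_j(x,y)=2\operatorname{Re}(\xi_j-\xi_{j+1})\,I.\tag{2.5}
$$

Moreover,

$$
X(z)+X(z)^*=2\operatorname{Re}\xi_1\,I+m_0(x,y).\tag{2.6}
$$

Let $\mathcal N$ be the affine variety defined by (2.4) in the complex coordinates $(x,y)$. Its equations have real coefficients.

**Lemma 2.3.** *The set $\mathcal Z$ lies in one irreducible component $\mathcal N_0$ of $\mathcal N$, and the real points of $\mathcal N_0$ are Zariski dense in it.*

*Proof.* We first show that the left sides of (2.4) define a submersion at each $z\in\mathcal Z$. Let $(T_j)_{j\ge1}$ annihilate the image of the differential under the trace pairing, and put $T_0=0$. Then $T$ commutes with all the arrows $x_j,y_j$. For any representation $w$ and any tuple $T$, expansion gives

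$$
\sum_\alpha\Big(\|T_{h\alpha}w_\alpha-w_\alpha T_{t\alpha}\|^2-\|T^*_{h\alpha}w_\alpha-w_\alpha T^*_{t\alpha}\|^2\Big)=\sum_v\operatorname{tr}\big([T_v^*,T_v]\,m_v(w)\big).
$$

In our case the right side is zero by (2.5). So $T^*$ also commutes with the arrows, and the image of $T$ is reducing. It vanishes at the vertex $0$, hence $T=0$.

The connected set $\mathcal Z$ thus lies in the smooth locus of $\mathcal N$, and so in a single component $\mathcal N_0$. By Lemma 2.2, $\mathcal Z$ contains a real point. Near that point, $\mathcal N$ is the complexification of its real locus. A polynomial vanishing on the real points of $\mathcal N_0$ therefore vanishes on $\mathcal N_0$. ∎

### 2.3. Proof of Theorem 2.1

Choose $z=(x,y)\in\mathcal Z$ with $X(z)=X$, and put $\Lambda=m_0(x,y)$. Following Crawley-Boevey and Geiss [CG], we encode the spectrum of $\Lambda$ by a second chain of arrows.

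Let $c_0<\dots<c_l$ be the distinct eigenvalues of $\Lambda$. Put $W_0=V_0$. For $1\le k\le l$, let $W_k$ be a space whose dimension is the number of eigenvalues $\ge c_k$, counted with multiplicity. Add arrows $f_k:W_{k-1}\to W_k$, and set $f_{l+1}=0$. Consider the equations

$$
m_0(x,y)-f_1^*f_1=c_0I,\qquad f_kf_k^*-f_{k+1}^*f_{k+1}=(c_k-c_{k-1})I\quad(1\le k\le l).\tag{2.7}
$$

They have a solution at $z$. To see this, identify $W_k$ with the sum of the eigenspaces of $\Lambda$ for eigenvalues $\ge c_k$, and take $f_k=(\Lambda-c_{k-1})^{1/2}$. These maps are surjective, so $(x,y,f)$ is cyclic.

Conversely, the matrices $f_kf_k^*$ and $f_k^*f_k$ have the same nonzero eigenvalues. Descending induction on $k$ then shows that every solution of (2.7) has $\mathrm e(m_0(x,y))=\mathrm e(\Lambda)$.

Equations (2.5) and (2.7) together have the form $m=\theta$ on the enlarged quiver. Apply Proposition 1.2 to $\mathcal Y=\mathcal N_0\times\{\text{all }f\}$. This variety is stable under the group, because a connected group preserves irreducible components. We obtain a real cyclic solution $(x',y',f')$ of (2.4), (2.5) and (2.7).

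The representation $z'=(x',y')$ is cyclic, since a reducing subrepresentation vanishing at $0$ extends by zero to the enlarged quiver. So $z'\in\mathcal Z$ and $\tau z'=z'$. The matrix $X'=X(z')$ is symmetric and lies in $\mathcal O$. By (2.6), $\mathrm e(X'+X'^*)=\mathrm e(X+X^*)$. ∎

## 3. Linearization of singular values

For $c\in\mathbb R$ and $X\in M_n(\mathbb C)$, put

$$
\Psi_c(X)=\tfrac1c\log\big(e^{cX^*}e^{cX}\big),\qquad\Psi_0(X)=X+X^*.
$$

We will move $X$ in its similarity class so that the spectrum of $\Psi_c(X)$ stays fixed as $c$ varies. The strategy goes back to the linearization theorem of Alekseev, Meinrenken and Woodward [AMW]. The construction below is elementary and treats all Jordan forms at once.

### 3.1. Two identities

The first identity is a weak form of the first Kashiwara–Vergne equation [KV], with the advantage of holding globally.

**Lemma 3.1.** *The map $\Psi$ is smooth, and there is a smooth map $W:\mathbb R\times M_n(\mathbb C)\to M_n(\mathbb C)$ such that*

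$$
\Psi_c(X)=X+X^*+c\big([W,X]+[W,X]^*\big).\tag{3.1}
$$

*Proof.* Let $\mathcal J$ be the space of maps $(u,X)\mapsto[Z_1,X]+[Z_2,X^*]$, where $Z_1,Z_2$ are smooth functions of $(u,X)$. Put $A=e^{uX}$, $P=A^*A$ and $H=X+X^*$. The formulas

$$
[Z,A]=u\Big[\int_0^1e^{(1-v)uX}Ze^{vuX}\,dv,\;X\Big],\qquad[Z,P]=[AZ,A^*]+[ZA^*,A],
$$

together with the analogue of the first one for $A^*$, show that $[Z,A]$ and $[Z,P]$ lie in $u\mathcal J$ for every smooth $Z$.

Put $R_v=(1-v)I+vP$ and $\dot P=\partial_uP=A^*HA$. Then

$$
\partial_u\log P=\int_0^1R_v^{-1}\dot PR_v^{-1}\,dv,\qquad\int_0^1R_v^{-2}\,dv=P^{-1}.
$$

We also have

$$
R_v^{-1}\dot PR_v^{-1}-R_v^{-2}\dot P=v\,[P,R_v^{-2}\dot PR_v^{-1}],\qquad P^{-1}\dot P=H+[A^{-1}H,A].
$$

It follows that $\partial_u\log P-H\in u\mathcal J$.

Now $\Psi_c(X)=\int_0^1(\partial_u\log P)(tc,X)\,dt$. So $\Psi$ is smooth, and $\Psi_c(X)-H=c([Z_1,X]+[Z_2,X^*])$ with $Z_1,Z_2$ smooth. Taking Hermitian parts gives (3.1) with $W=(Z_1-Z_2^*)/2$. ∎

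Define a linear operator on matrices by

$$
J_{c,X}(Y)=\int_0^1e^{-ucX}Ye^{ucX}\,du .
$$

It is invertible unless $c\cdot\operatorname{ad}X$ has an eigenvalue in $2\pi i\mathbb Z\setminus\{0\}$.

**Lemma 3.2.** *Let $c>0$. Suppose that $W$ satisfies (3.1) at $(c,X)$ and that $J_{c,X}(Y)=W$. Let $\delta\Psi$ be the derivative of $\Psi$ at $(c,X)$ in the direction $(1,[Y,X])$. Then $\operatorname{tr}(E\,\delta\Psi)=0$ for every Hermitian matrix $E$ commuting with $\Psi_c(X)$.*

*Proof.* Put $A=e^{cX}$ and $P=A^*A$. We have $\delta A=AX+[Y,A]$, so

$$
A^{-1}\delta A=X+A^{-1}YA-Y=X+c\,[J_{c,X}(Y),X]=X+c\,[W,X].
$$

Since $E$ commutes with $P$,

$$
\operatorname{tr}(E\,\delta\log P)=\operatorname{tr}(EP^{-1}\delta P)=2\operatorname{Re}\operatorname{tr}(EA^{-1}\delta A).
$$

By (3.1), this equals $\operatorname{tr}(E\Psi)$. The lemma follows because $\delta\log P=\Psi+c\,\delta\Psi$. ∎

### 3.2. The flow

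Let $\mathcal D$ be the open set of matrices whose eigenvalues satisfy $|\operatorname{Im}(\lambda-\lambda')|<2\pi$ pairwise.

**Proposition 3.3.** *There is a diffeomorphism $\Theta$ of $\mathcal D$ which preserves each similarity class, commutes with transposition, and satisfies*

$$
\log\mathrm s\big(e^{\Theta(X)}\big)=\tfrac12\,\mathrm e(X+X^*).
$$

*Proof.* On $[0,1]\times\mathcal D$, put $Y_c(X)=J_{c,X}^{-1}\big(W(c,X)\big)$. By Lemma 3.2 and continuity at $c=0$, the vector field $\partial_c+[Y_c(X),X]$ annihilates the functions $\operatorname{tr}\Psi_c(X)^k$.

These functions are invariant under transposition, because $e^{cX}$ and its transpose have the same singular values. They are therefore also annihilated by the average of this field and its transpose. This average is

$$
\partial_c+[\widetilde Y_c(X),X],\qquad\widetilde Y_c(X)=\tfrac12\big(Y_c(X)-Y_c(X^T)^T\big).
$$

Its flow commutes with transposition. Along a trajectory, $\psi=\mathrm e(\Psi_c(X))$ is constant. The similarity class is constant too, as one sees by solving $\dot g=\widetilde Yg$.

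It remains to show that trajectories extend to all of $[0,1]$. Fix one, with characteristic polynomial $\chi$ and eigenvalues $\lambda_j$. Taking determinants gives $\sum\psi_j=2\sum\operatorname{Re}\lambda_j$. In a Schur triangular form of $e^{cX}$, the part above the diagonal has squared Frobenius norm

$$
\sum_je^{c\psi_j}-\sum_je^{2c\operatorname{Re}\lambda_j}=O(c^2).
$$

So $\varphi_c(X)$ is bounded along the trajectory, where $\varphi_c(t)=(e^{ct}-1)/c$ and $\varphi_0(t)=t$.

For every $c\in[0,1]$, the function $\varphi_c$ separates the distinct roots of $\chi$ and has nonzero derivative. Hence $1,\varphi_c,\dots,\varphi_c^{n-1}$ is a basis of $\mathbb C[t]/(\chi)$, and it depends continuously on $c$. It follows that $X$ is a polynomial in $\varphi_c(X)$ with bounded coefficients.

The trajectory thus stays in a compact subset of $\mathcal D$, in both directions of time. We take for $\Theta$ the flow from $c=0$ to $c=1$. ∎

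## 4. Proof of the main theorem

### Step 1: invertible matrices

Let $A$ be invertible. Choose a logarithm $X_1$ of $A$ whose eigenvalues have imaginary parts in $(-\pi,\pi]$, so that $X_1\in\mathcal D$. Put $X=\Theta^{-1}(X_1)$, and let $X'$ be given by Theorem 2.1.

By Proposition 3.3, the matrix $S=e^{\Theta(X')}$ is symmetric and similar to $A$, and

$$
\log\mathrm s(S)=\tfrac12\mathrm e(X'+X'^*)=\tfrac12\mathrm e(X+X^*)=\log\mathrm s(A).
$$

### Step 2: a flow that moves the eigenvalue zero

Let $A_0$ have rank $r$, with $0<r<n$. (The case $A_0=0$ is trivial.) Choose $\rho>0$ such that $2\rho<s_r(A_0)$ and all nonzero eigenvalues of $A_0$ have modulus greater than $\rho$.

Let $\Omega$ be the open set of matrices with $s_r>2\rho>s_{r+1}$ and with no eigenvalue of modulus $\rho$. For $A\in\Omega$, let $\Pi(A)$ be the Riesz projection for the eigenvalues in the disc $|\zeta|<\rho$.

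**Lemma 4.1.** *There is a smooth vector field on $\Omega$, of the form $\Pi(A)+[\widetilde Y(A),A]$, whose flow commutes with transposition and preserves $s_1,\dots,s_r$.*

*Proof.* Write a singular value decomposition $A=\sum_js_ju_jv_j^*$, and put

$$
B=\sum_{j\le r}s_j^{-1}v_ju_j^*.
$$

This matrix depends smoothly on $A\in\Omega$, and $\|B\|_{\mathrm{op}}<1/(2\rho)$. The product $AB$ is the orthogonal projection onto the span of $u_1,\dots,u_r$. Define the smooth function

$$
Y(A)=\sum_{k\ge0}B^{k+1}A^k\Pi=\frac1{2\pi i}\oint_{|\zeta|=\rho}B(1-\zeta B)^{-1}(\zeta-A)^{-1}\,d\zeta .
$$

Put $C=\sum_{k\ge0}B^kA^k\Pi$. Then $YA=C-\Pi$ and $AY=ABC$, so

$$
\Pi+[Y,A]=(1-AB)\,C .
$$

If $\delta A$ is this vector, then $u_j^*\,\delta A=0$ for $j\le r$. The compression of $\delta(AA^*)$ to the span of $u_1,\dots,u_r$ is therefore zero. Hence the field annihilates the smooth functions $\sum_{j\le r}s_j^{2k}$, $k\ge1$.

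These functions are invariant under transposition, and $\Pi(A^T)=\Pi(A)^T$. So we may take $\widetilde Y(A)=\frac12\big(Y(A)-Y(A^T)^T\big)$. ∎

Denote this flow by $\phi_t$. If $A(t)$ is a trajectory and $\dot g=\widetilde Y(A(t))\,g$ with $g(0)=I$, then $M=g^{-1}A(t)g$ solves $\dot M=\Pi(M)$. Put

$$
A_t=A_0+t\,\Pi(A_0),\qquad |t|<\rho .
$$

This curve and its conjugates solve the same equation. By uniqueness, $\phi_t$ sends a matrix similar to $A_u$ to a matrix similar to $A_{u+t}$, wherever it is defined and $|u|,|u+t|<\rho$.

### Step 3: singular matrices

The matrices with the same singular values and characteristic polynomial as $A_0$ form a compact subset of $\Omega$. It has a neighbourhood $\mathcal V$ on which $\phi_t$ is defined for all $|t|\le\eta$, for some $0<\eta<\rho$.

For $0<\varepsilon\le\eta$, the matrix $\phi_\varepsilon(A_0)$ is similar to $A_\varepsilon$, so it is invertible. Step 1 gives a symmetric matrix $S_\varepsilon$, similar to $A_\varepsilon$, with $\mathrm s(S_\varepsilon)=\mathrm s(\phi_\varepsilon(A_0))$.

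As $\varepsilon\to0$, the singular values and the characteristic polynomial of $S_\varepsilon$ tend to those of $A_0$. By compactness, $S_\varepsilon\in\mathcal V$ for small $\varepsilon$. Fix such an $\varepsilon$ and put $S=\phi_{-\varepsilon}(S_\varepsilon)$.

The matrix $S$ is symmetric and similar to $A_0$. Its first $r$ singular values are those of $A_0$, by Lemma 4.1. The others vanish, since $S$ has rank $r$. This proves Theorem A. ∎

Corollary B follows from Theorem A and the theorems of Weyl and Horn. More generally, every criterion relating Jordan forms to singular values holds unchanged for symmetric matrices. For example, every partial isometry is similar to a symmetric partial isometry.

## 5. Compact operators

An operator on $\ell^2$ is called symmetric here if its matrix equals its transpose. Eigenvalues are counted with algebraic multiplicity.

**Theorem 5.1.** *Let $s_1\ge s_2\ge\dots>0$ tend to $0$, and let $|\lambda_1|\ge|\lambda_2|\ge\cdots$. There is a compact symmetric operator whose nonzero singular values are the $s_j$, and whose nonzero eigenvalues are the nonzero $\lambda_j$, if and only if*

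$$
|\lambda_1\cdots\lambda_k|\le s_1\cdots s_k\qquad\text{for all }k .
$$

*Proof.* Necessity is Weyl's theorem. Conversely, the inequalities force $\lambda_j\to0$.

For each $k$, the lists $(\lambda_1,\dots,\lambda_k,0)$ and $(s_1,\dots,s_k,0)$ satisfy (WH). Corollary B gives a symmetric matrix with these data. By Takagi's factorization [HJ, §4.4], it has the form $U\operatorname{diag}(s_1,\dots,s_k,0)\,U^T$ with $U$ unitary.

Let $G_k$ be the upper left $k\times k$ block of $U^TU$, extended by zero to $\ell^2$, and put $D=\operatorname{diag}(s_1,s_2,\dots)$. Then $G_k$ is a symmetric contraction. The nonzero eigenvalues of $D^{1/2}G_kD^{1/2}$ are the nonzero terms among $\lambda_1,\dots,\lambda_k$.

A subsequence of $(G_k)$ converges weakly to a symmetric contraction $G$. Since $D$ is compact, $D^{1/2}G_kD^{1/2}$ converges in norm to $D^{1/2}GD^{1/2}$ along this subsequence. By continuity of Riesz projections, the limit has the required nonzero eigenvalues.

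The operator

$$
N=\begin{pmatrix}G&i(1-GG^*)^{1/2}\\ i(1-G^*G)^{1/2}&G^*\end{pmatrix}
$$

on $\ell^2\oplus\ell^2\cong\ell^2$ is unitary and symmetric. The Borel functional calculus gives it a unitary symmetric square root. The first block column $V$ of this square root is an isometry with $V^TV=G$.

Then $VDV^T$ is symmetric and has nonzero singular values $s_j$. It has the same nonzero eigenvalues as $D^{1/2}V^TVD^{1/2}=D^{1/2}GD^{1/2}$. ∎

## 6. Complex symmetric spaces

### 6.1. Statement

Let $G\subset\mathrm{GL}_n(\mathbb C)$ be a connected algebraic subgroup stable under $g\mapsto g^*$, and put $U=G\cap\mathrm U(n)$. Let $\sigma$ be an algebraic involution of $G$ preserving $U$. Replacing the embedding by $g\mapsto(g,\sigma(g))$, we may assume that the trace form on $\mathfrak g$ is $\sigma$-invariant.

Write $g^\sharp=\sigma(g)^{-1}$ and $X^\sharp=-\sigma(X)$. The connected component $\mathcal P$ of the identity in $\{g\in G:g^\sharp=g\}$ is the Cartan model of $G/G^\sigma$.

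Let $K$ be the identity component of $U^\sigma$, and $\mathfrak p$ the space of Hermitian elements of $\mathfrak g$ fixed by $\sharp$. Then $\mathfrak k\oplus\mathfrak p$ is a real form of $\mathfrak g$. Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p$, with restricted roots $\Sigma$ and Weyl group $W_{\mathfrak a}$.

**Theorem 6.1.** *Let $a,x,y\in\mathfrak a$. The set $\mathcal P\cap Ue^aU$ contains an element whose semisimple part is $G$-conjugate to $e^{x+iy}$ if and only if $x\in\operatorname{conv}(W_{\mathfrak a}\,a)$.*

For $G=\mathrm{GL}_n(\mathbb C)$ and $g^\sharp=g^T$, this is the invertible case of Corollary B. For $G=H\times H$ with the exchange of factors, it gives Kostant's theorem for the complex group $H$. We do not claim the refinement to Jordan forms in this generality.

We use three published results.

* **Linear convexity** [Ko]. The orthogonal projection of $K\cdot a$ to $\mathfrak a$ is $\operatorname{conv}(W_{\mathfrak a}a)$.
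* **Weyl's inequalities in $G$** [Ko]. If an element of $Ue^aU$ has hyperbolic part conjugate to $e^x$, then $x\in\operatorname{conv}(W_Ga)$, where $W_G$ is the Weyl group of $G$. Moreover, $\operatorname{conv}(W_Ga)\cap\mathfrak a=\operatorname{conv}(W_{\mathfrak a}a)$ [OS, §3].
* **Real convexity** [OS, Theorem 3.1]. Let $M$ be a connected Hamiltonian $U$-manifold with proper moment map $\Phi$. Let $\tau$ be an antisymplectic involution with a fixed point, such that $\tau(um)=\sigma(u)\tau(m)$ and $\Phi\circ\tau=-\sigma\circ\Phi$. Then $\Phi(M^\tau)=\Phi(M)\cap(\mathfrak u^*)^{-\sigma}$.

The second result gives the necessity in Theorem 6.1.

### 6.2. Proof of sufficiency

**Step 1: choice of $y$.** Each restricted coroot $\alpha^\vee$ is the neutral element of an $\mathfrak{sl}_2$-triple, so $e^{2\pi i\alpha^\vee}=1$. Choose $y$ of minimal norm modulo the lattice generated by the $2\pi\alpha^\vee$. Then $|\alpha(y)|\le2\pi$ for all $\alpha\in\Sigma$.

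The set $\mathcal P\cap Ue^aU$ is compact, and invariant regular functions on $G$ determine the class of the semisimple part. By approximation, we may therefore assume that

$$
0<|\alpha(y)|<2\pi\qquad(\alpha\in\Sigma).\tag{6.1}
$$

**Step 2: the additive problem.** Put $X_0=x+iy$ and $\mathcal O=G\cdot X_0$. Let $\mathfrak n\subset\mathfrak g$ be the sum of the root spaces of $\mathfrak a$ with $\alpha(y)>0$, and put $N=\exp\mathfrak n$. The orbit $\mathcal O$ is closed. Since $G=UN\,Z_G(\mathfrak a)$ and $\operatorname{ad}X_0$ is invertible on $\mathfrak n$,

$$
\mathcal O=UN\cdot X_0=U\cdot(X_0+\mathfrak n).
$$

Give $\mathcal O$ the symplectic form $\omega_X([Z,X],[Z',X])=\operatorname{Im}\operatorname{tr}(X[Z,Z'])$. With a suitable identification of $\mathfrak u^*$, the moment map of $U$ is $\Phi(X)=\frac12(X+X^*)$. It is proper, because Schur's triangular form bounds a matrix in terms of its eigenvalues and its Hermitian part. The involution $\sharp$ fixes $X_0$ and satisfies the hypotheses of real convexity.

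By linear convexity, some element of $K\cdot a$ lies in $x+(\mathfrak p\cap\mathfrak a^\perp)$. Every element of $\mathfrak p\cap\mathfrak a^\perp$ is the Hermitian part of an element of $\mathfrak n$. Hence $a\in\Phi(\mathcal O)$. Real convexity now gives $X\in\mathcal O$ with $X^\sharp=X$ and $X+X^*=2a$.

**Step 3: the flow.** The orthogonal projection $\pi:M_n(\mathbb C)\to\mathfrak g$ commutes with $*$ and with $\operatorname{ad}\mathfrak g$. On $\mathfrak g$, the map $\Psi_c$ takes values in $\mathfrak g$, so (3.1) holds there with $\pi(W)$ in place of $W$.

By (6.1), $J_{c,Z}$ is invertible on $\mathfrak g$ for $(c,Z)\in[0,1]\times\mathcal O$. Putting $Y=(J_{c,Z}|_{\mathfrak g})^{-1}\pi(W)$, we obtain a vector field $\partial_c+[Y,Z]$ on $[0,1]\times\mathcal O$.

The gradient of a $U$-invariant polynomial on $i\mathfrak u$ at a point commutes with that point. By Lemma 3.2, the field annihilates all such polynomials evaluated at $\Psi_c(Z)$. This family of functions is stable under $\sharp$, because $\Psi_c(Z^\sharp)$ is $U$-conjugate to $\Psi_c(Z)^\sharp$. We may thus average the field under $\sharp$.

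The trajectory $X(c)$ of the averaged field with $X(0)=X$ is fixed by $\sharp$, and $\Psi_c(X(c))\in U\cdot2a$. It exists on some interval $[0,c_0]$ with $c_0>0$.

For $c\ge c_0$, write $X(c)=u\nu\cdot X_0$ with $u\in U$ and $\nu\in N$. The matrix $e^{cX(c)}$ is bounded, so $\nu e^{cX_0}\nu^{-1}$ is bounded. By (6.1), $\operatorname{Ad}e^{cX_0}$ has no eigenvalue $1$ on $\mathfrak n$. Therefore

$$
(c,\nu)\longmapsto\big(c,\;\nu e^{cX_0}\nu^{-1}e^{-cX_0}\big)
$$

is a homeomorphism of $[c_0,1]\times N$. So $\nu$ stays in a compact set, and the trajectory extends to $c=1$.

The element $g=e^{X(1)}$ lies in $\mathcal P$ and is conjugate to $e^{x+iy}$. Since $g^*g$ is $U$-conjugate to $e^{2a}$, we have $g\in Ue^aU$. ∎

## References

[AMW] A. Alekseev, E. Meinrenken, C. Woodward, *Linearization of Poisson actions and singular values of matrix products*, Ann. Inst. Fourier 51 (2001), 1691–1717.

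[BTY] D. Bozkurt, T.-Y. Tam, W. Yan, *Singular values and eigenvalues of matrices in $\mathfrak{so}_n(\mathbb C)$ and $\mathfrak{sp}_n(\mathbb C)$*, Ann. Funct. Anal. 5 (2014), 94–100.

[CB] W. Crawley-Boevey, *On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero*, Duke Math. J. 118 (2003), 339–352.

[CG] W. Crawley-Boevey, C. Geiss, *Horn's problem and semi-stability for quiver representations*, in Representations of Algebra, Vol. I, Beijing Normal Univ. Press, 2002.

[CN] T.-H. Chen, D. Nadler, *Real and symmetric matrices*, arXiv:2006.10279.

[GPP] S. R. Garcia, E. Prodan, M. Putinar, *Mathematical and physical aspects of complex symmetric operators*, arXiv:1404.1304.

[HJ] R. A. Horn, C. R. Johnson, *Matrix Analysis*, 2nd ed., Cambridge Univ. Press, 2013.

[Ho] A. Horn, *On the eigenvalues of a matrix with prescribed singular values*, Proc. Amer. Math. Soc. 5 (1954), 4–7.

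[HS] J. W. Helton, I. M. Spitkovsky, *The possible shapes of numerical ranges*, Oper. Matrices 6 (2012), 607–611.

[Ki] A. D. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. 45 (1994), 515–530.

[KN] G. Kempf, L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. 732, Springer, 1979, 233–243.

[Ko] B. Kostant, *On convexity, the Weyl group and the Iwasawa decomposition*, Ann. Sci. École Norm. Sup. 6 (1973), 413–455.

[KP] H. Kraft, C. Procesi, *Closures of conjugacy classes of matrices are normal*, Invent. Math. 53 (1979), 227–247.

[KS] P. Z. Kobak, A. Swann, *Classical nilpotent orbits as hyperkähler quotients*, Internat. J. Math. 7 (1996), 193–210.

[KV] M. Kashiwara, M. Vergne, *The Campbell–Hausdorff formula and invariant hyperfunctions*, Invent. Math. 47 (1978), 249–272.

[LM] C.-K. Li, R. Mathias, *Construction of matrices with prescribed singular values and eigenvalues*, BIT 41 (2001), 115–126.

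[LT] Y. Luan, T.-Y. Tam, *Geometric proofs of Thompson's diagonal theorems*, arXiv:2611.38864.

[OS] L. O'Shea, R. Sjamaar, *Moment maps and Riemannian symmetric pairs*, Math. Ann. 317 (2000), 415–457.

[Pa] P.-E. Paradan, *Polytopes de Kirwan dans le cadre réel*, preprint, December 2025.

[Th] R. C. Thompson, *Singular values and diagonal elements of complex symmetric matrices*, Linear Algebra Appl. 26 (1979), 65–106.

[We] H. Weyl, *Inequalities between the two kinds of eigenvalues of a linear transformation*, Proc. Nat. Acad. Sci. USA 35 (1949), 408–411.
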